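# THE EQUATION OF STATE AND THE EDGE EXCITATIONS OF THE FRACTIONAL QUANTUM HALL HIERARCHY: EXACT DRIFT VELOCITIES FOR FINITE SYSTEMS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

*We derive the edge theory of hierarchical quantum Hall states, with error bounds, from the Hamiltonian of electrons in the lowest Landau level. The pair interaction is short-ranged and of arbitrary strength. The only assumption on the bulk is that its fillings are thermodynamically incompressible; no trial wave function or spectral gap enters. For a droplet of nested terraces with soft edges, and for most traps, we prove that each edge carries a free chiral boson. Its level is the jump of the filling and its velocity is exactly the local drift velocity $cE/B$. These bosons decouple from one another, from the bulk and from any neutral modes. This replaces the filling-dependent velocities of Ma and Su. For Haldane's pseudopotential the assumption is verified at the fillings 1/3, 2/3 and 1.*

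PACS numbers: 73.43.Cd; 73.43.Lp

## I Introduction

The fractional quantum Hall (FQH) effect [1] is understood in terms of incompressible liquids, namely Laughlin's states [2] and the hierarchy built upon them [3]. In a finite sample the low-energy physics lies at the edge. Beenakker and MacDonald [4] associated an edge channel with each step between two incompressible fillings. Wen and Stone [5] quantized the ripples of such a step as chiral bosons, to which Wen's hydrodynamic argument assigns the drift velocity $v_D=cE/B$.

Ma and Su [6] imposed the lowest Landau level (LLL) constraint in Chern-Simons theory and separated one edge action from the bulk at each hierarchical level. They obtained velocities which depend on the filling. For a state of filling $\nu$ descending from $1/m$, their outermost branch has

$$v^{(1)}=v_D/(m\nu). \tag{1-1}$$

In the general effective theory the velocities and the couplings between branches are free parameters, and disorder is invoked to separate the charged mode from the neutral ones [7]. For $\nu=1-1/m$, a model in which the short-range energy depends only on the distance between the two edges was developed in [8].

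Microscopic results are more restricted. Edge waves in general traps have been derived for free electrons [9], and studied by effective and numerical methods for model states such as Laughlin's [10]. The equal-time density fluctuations of Laughlin's wave function are proved to be Gaussian [11]. Edge dynamics has been constructed rigorously for weakly interacting integer Hall systems on a lattice [12]. The spectral gap of Haldane's pseudopotential was recently proved [13], together with its stability [14], but these results concern the bulk.

Three questions remain. (i) Does the edge theory follow from the electron Hamiltonian for a general hierarchical state, where there is neither a solvable wave function nor a small coupling? (ii) Are the velocities given by $v_D$ or by formulas like (1-1)? (iii) How much has to be known about the bulk?

In this paper we answer them for edges which are wide compared with the magnetic length and narrow compared with the sample. It suffices that the ground state energy density have a cusp at each of the fillings. For most traps the density fluctuations of the true ground state then converge, with their full time dependence, to independent chiral bosons moving at $v_D$. The picture is that of [4,5]. What is new, to our knowledge, is its proof from the Hamiltonian, for arbitrary short-range interactions and any number of hierarchical levels.

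Our method starts from the sum rules of the single-mode approximation [15]. These normally give only bounds. We show that three of them satisfy the Schwarz inequality with equality, so that the approximation becomes exact. The interaction drops out by a long-wavelength form of Kohn's argument [16]. Thermodynamics controls the response to a single edge quantum after an average over a vanishingly small change of the trap, a device familiar from spin glass theory [17].

Section II defines the system and its equation of state, and section III describes the finite droplet. Section IV derives the sum rules. Section V completes the proof and states the theorem. Appendices A and B contain the energy and commutator estimates, and Appendix C gives examples of incompressible fillings.

## II The FQH System In The Lowest Landau Level And Its Equation Of State

We set $\hbar$ and the magnetic length equal to one. Area integrals use $dx=d^2x/2\pi$, so that $|A|=\int_A dx$ counts flux quanta. The perimeter of $A$ is $|\partial A|$.

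The LLL constraint leaves each electron with its guiding center $r$, where $[r_1,r_2]=i$. In a potential energy $U$ it drifts with velocity $(\partial_2U,-\partial_1U)$, whose modulus is $v_D$. We write $\{f,g\}=\partial_1f\partial_2g-\partial_2f\partial_1g$.

Let $u_{\alpha,x}$ be the orbital of angular momentum $\alpha$ about the point $x$, and let $n_{\alpha,x}$ be its occupation number. For each $\alpha$, $\int n_{\alpha,x}dx$ is the electron number $N$. Put $\phi_x=u_{0,x}$ and $n_x=n_{0,x}$. The projection of a potential $f$ to the LLL and its second quantization are

$$T_f=\int f(x)|\phi_x\rangle\langle\phi_x|\,dx,\qquad \rho(f)=\int f(x)\,n_x\,dx . \tag{2-1}$$

The interaction is

$$H_0=\sum_{i<j}\sum_{\ell\ \rm odd}V_\ell\,\Pi^{(\ell)}_{ij}=\int h_x\,dx,\qquad h_x=2\sum_\ell V_\ell B^*_{\ell,x}B_{\ell,x}. \tag{2-2}$$

Here $\Pi^{(\ell)}$ projects on relative angular momentum $\ell$. The operator

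$$B_{\ell,x}=\sum_{\alpha<\ell/2}d_{\ell\alpha}\,c(u_{\ell-\alpha,x})\,c(u_{\alpha,x}),\qquad \sum_\alpha|d_{\ell\alpha}|^2=1,$$

removes such a pair with its center of mass in the coherent state at $x$. We assume only that the real numbers $V_\ell$ decay faster than any power of $\ell$.

The Schwarz inequality gives $B^*_{\ell,x}B_{\ell,x}\le\sum_{\alpha\le\ell}n_{\alpha,x}$. Hence $\pm h_x\le h_x^+:=2\sum_\ell|V_\ell|\sum_{\alpha\le\ell}n_{\alpha,x}$, and

$$\sum_{i<j}\Pi^{(\ell)}_{ij}\le2(\ell+1)N,\qquad \int h_x^+dx=C_0N,\qquad C_0=2\sum_\ell(\ell+1)|V_\ell| . \tag{2-3}$$

The equation of state is the zero-temperature pressure

$$P(\mu)=\lim_{Q}\frac{P_Q(\mu)}{|Q|},\qquad P_A(\mu)=\sup{\rm spec}\int_A(\mu n_x-h_x)\,dx , \tag{2-4}$$

where the limit is over growing squares. Appendix A shows that it exists and vanishes for $\mu\le-C_0$. The function $P$ is convex, and its slope, which lies in $[0,1]$, is the filling.

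A *plateau* is an open interval on which $P$ is affine. Equivalently, the energy density has a cusp at the corresponding filling. This is all that we shall mean by incompressibility.

## III Description For A Finite Hierarchical Droplet

Take nested, disjoint, smooth closed curves $\Gamma_1,\dots,\Gamma_n$, with $\Gamma_1$ outermost. Let $\Omega_0$ be the exterior and $\Omega_j$ the region just inside $\Gamma_j$. Choose $\mu_j$ in a plateau of filling $\nu_j$, with $\mu_0<-C_0$ and

$$\Delta\nu_j=\nu_j-\nu_{j-1}\ne0 .$$

Let $y_j$ be a smooth function near $\Gamma_j$ which vanishes on it with nonzero gradient and is positive outside. Let $U_j(z)$ be smooth and monotone, equal to $-\mu_j$ for $z\le-1$ and to $-\mu_{j-1}$ for $z\ge1$.

The droplet has size $R$ and its edges have width $W$. Measured from the Fermi level, the trap is

$$U(x)=U_j(z),\qquad z=(R/W)\,y_j(x/R), \tag{3-1}$$

in the *strip* $|z|\le1$ around $R\Gamma_j$. On the rest of $R\Omega_j$, which we call a *terrace*, $U=-\mu_j$.

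For an edge to have one drift velocity, the field must be the same across its compressible part. We therefore require constants $\gamma_j\ne0$ such that

$$U_j'(z)=\gamma_j\quad\text{whenever }-U_j(z)\text{ lies in no plateau.} \tag{3-2}$$

If the two plateaus meet at a single value of $\mu$, any profile with nonzero slope there will do. Otherwise it suffices that the profile be linear between the two plateaus. Nothing is assumed about the phases which occur inside the strip.

The drift velocity at the $j$-th edge is $v_D=e_j/W$, where $e_j=|\gamma_j||\nabla y_j|$ may vary along $\Gamma_j$. With $s$ the arc length on $\Gamma_j$ in the direction of the drift, define

$$\epsilon=\frac1{RW},\qquad \omega_j=2\pi\Big(\oint_{\Gamma_j}\frac{ds}{e_j}\Big)^{-1},\qquad d\theta_j=\frac{\omega_j\,ds}{e_j}. \tag{3-3}$$

Thus $\epsilon\omega_j$ is the angular frequency of the drift around the edge, and $\theta_j$ is its angle variable.

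We probe the density through $X_F=\rho(F_R)$, where $F_R(x)=F(x/R)$ and $F$ is smooth with compact support. Fix any $k_0$. For $1\le k\le k_0$ choose $F_{jk}$ equal to $e^{ik\theta_j}$ on $\Gamma_j$ and to zero on the other curves. Choose also any finite-dimensional space $\mathcal V_0$ of real test functions which are constant on each curve; these probe the bulk and the total charges of the edges.

Let $\mathcal V$ be the real span of $\mathcal V_0$ and of the real and imaginary parts of the $F_{jk}$. Define $D$ on $\mathcal V$ by $DF_{jk}=ik\omega_jF_{jk}$ and $D\mathcal V_0=0$. On $\Gamma_j$ we then have $DF=e_j\partial_sF$. We shall use the bilinear form

$$\chi(F,G)=\sum_j\frac{|\Delta\nu_j|}{2\pi}\oint_{\Gamma_j}FG\,\frac{ds}{e_j}=\sum_j\frac{|\Delta\nu_j|}{\omega_j}\int FG\,\frac{d\theta_j}{2\pi}, \tag{3-4}$$

for which $\chi(DF,G)=-\chi(F,DG)$.

The Hamiltonian is

$$H=H_0+\rho(U)+X_\xi ,\qquad \xi\in\mathcal V . \tag{3-5}$$

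The correction $\xi$ is random, and $\xi/\eta$ has a fixed smooth probability density of compact support. We denote the average by $\mathbb E$. Our limit is

$$\delta:=\eta+\eta^{-2}W^{-1/2}+W/R\ \to\ 0 . \tag{3-6}$$

For any $1\ll W\ll R$ one may take $\eta=W^{-1/6}$. The correction then moves each edge by a vanishing fraction of its width. Constants denoted by $C$ depend on the fixed data and on bounds for the test functions, but not on $R$, $W$, $\eta$ or $\xi$.

A ground state exists. Indeed

$$H_0-\mu_0N=\int\big[h_x+h_x^++(|\mu_0|-C_0)n_x\big]dx$$

is an integral of positive elements of the fermion $C^*$-algebra, and the rest of $H$ belongs to that algebra. By Fatou's lemma, a weak limit of a minimizing sequence has finite particle number and minimizes the energy.

Moreover $H\ge(|\mu_0|-C_0)N-CR^2$, while the vacuum has zero energy. We therefore restrict all operators to $N\le CR^2$, where they are bounded. Let $\mathcal E(\xi)$ be the ground state energy and $\Psi$ any normalized ground state, chosen measurably in $\xi$. We write $\langle\cdot\rangle$ for its expectation.

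Call a smooth real function $g$ *admissible* if it is supported in $|x|\le CR$, with $|g|\le C$ and $\int|\nabla g|\le CR$. Appendix A proves, for admissible $g$ of sufficiently small supremum norm, that

$$\inf{\rm spec}\,\big(H_0+\rho(U+g)\big)=-\int P(-U-g)\,dx+O(R\sqrt W). \tag{3-7}$$

The error is small compared with the area $RW$ of the strips, although the droplet has area of order $R^2$. We draw two consequences.

In a strip,

$$dx=\frac{RW\,ds\,dz}{2\pi|\nabla y_j|}\,\big(1+O(W/R)\big).$$

By (3-2), for each $\mu$ in the support of the measure $P''$, the set of $z$ with $|U_j(z)+\mu|\le a$ has length $O(a)$. Hence, for small $a>0$,

$$\int\big[P'(-U+a)-P'(-U-a)\big]dx\le C\,a\,RW , \tag{3-8}$$

the terraces contributing nothing.

Put $\bar\nu(x)=P'(-U(x))$, which is defined almost everywhere, and let $g$ be admissible. Apply (3-7) to $\xi_R$ and to $\xi_R\pm\eta g$. By (3-8), the difference of the pressure integrals is $\mp\eta\int\bar\nu g\,dx+O(\eta^2RW)$. The variational principle gives the first consequence,

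$$\pm\Big(\rho(g)-\int\bar\nu g\,dx\Big)\le\eta^{-1}\big(H-\mathcal E(\xi)\big)+C\eta RW . \tag{3-9}$$

Next, the Taylor remainder $P(\mu-a)-P(\mu)+aP'(\mu)$ equals the integral of $|\mu'-\mu+a|$ against $P''(d\mu')$, taken between $\mu-a$ and $\mu$. Set $\mu=-U_j(z)$ and integrate over $z$ first. By (3-2) the result is

$$\frac{|\Delta\nu_j|\,a^2}{2|\gamma_j|}\,\big(1+O(a)\big).$$

We use this with $a=\xi_R(x)$. Across a strip $a$ varies by $O(\eta W/R)$, which by (3-8) changes the total by $O(\eta^2W^2)$. The second consequence of (3-7) is therefore, for $|\xi|\le C\eta$,

$$\mathcal E(\xi)=(\text{affine function of }\xi)-\frac{\chi(\xi,\xi)}{2\epsilon}+O\Big(\frac{\delta\eta^2}{\epsilon}\Big). \tag{3-10}$$

## IV Three Sum Rules For The Edge Excitations

Appendix B proves the following bounds in operator norm, for arbitrary test functions:

$$[X_F,X_G]=iR^{-2}X_{\{F,G\}}+O(R^{-2}),\qquad [X_F,[X_G,X_{G'}]]=O(R^{-2}), \tag{4-1}$$

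$$[X_F,[\rho(U),X_F]]=\rho\big(\{F_R,\{F_R,U\}\}\big)+O(\epsilon W^{-2})=O(\epsilon),\qquad {\rm ad}_{X_F}^3\,\rho(U)=O(\epsilon^2), \tag{4-2}$$

$$[X_F,[H_0,X_F]]=O(R^{-2}). \tag{4-3}$$

Since $R^{-2}=\epsilon W/R$, the interaction is negligible beside the trap in the double commutator, however strong it is.

Introduce

$$K=\frac{H-\mathcal E(\xi)}{\epsilon}\ge0,\qquad \hat X_F=X_F-\langle X_F\rangle,\qquad \Psi_F=e^{i\hat X_F}\Psi .$$

Let $S_F$ be the spectral measure of $K$ in the vector $\hat X_F\Psi$, that is, the dynamical structure factor.

**The commutator sum rule.** For a real test function $G$ put $Y=X_G-\int\bar\nu G_R\,dx$. Let $M$ denote the right side of (3-9). From $\pm Y\le M$ we get

$$\|Y\Psi\|^4\le\langle M\rangle\,\langle YMY\rangle .$$

By (4-1)–(4-3), $\langle Y(H-\mathcal E)Y\rangle=\frac12\langle[Y,[H,Y]]\rangle\le C\epsilon$. Thus $\|Y\Psi\|^4\le C+C(\eta RW)^2\|Y\Psi\|^2$, and $\|Y\Psi\|\le C\eta RW$.

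Apply this to the function $\{F,G\}$, with $F,G\in\mathcal V$. By Stokes' theorem, with counterclockwise contours,

$$R^{-2}\int\bar\nu\,\{F,G\}_R\,dx=\sum_j\frac{\Delta\nu_j}{2\pi}\oint_{\Gamma_j}F\,dG+O(W/R).$$

The drift is clockwise exactly when $\Delta\nu_j>0$, so the sum equals $\chi(DF,G)$. Both parts of (4-1) now give, for $F,G,G'\in\mathcal V$,

$$\big\|\big([X_F,X_G]-i\chi(DF,G)\big)\Psi_{G'}\big\|\le C\delta . \tag{4-4}$$

**The f-sum rule.** In the $j$-th strip $\{F_R,\{F_R,U\}\}=\epsilon^2g$, where

$$g=U_j''(z)\{F,y_j\}^2+(W/R)\,U_j'(z)\{F,\{F,y_j\}\}.$$

This function vanishes on the terraces and is admissible. On $\Gamma_j$ we have $|\{F,y_j\}|=|\nabla y_j||\partial_sF|$. Partial integration and (3-2) give

$$\int P'(-U_j(z))\,U_j''(z)\,dz=\gamma_j\Delta\nu_j=|\gamma_j||\Delta\nu_j| .$$

Hence $\int\bar\nu g\,dx=RW[\chi(DF,DF)+O(W/R)]$. Using (3-9) and (4-1)–(4-3), we obtain for $F\in\mathcal V$

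$$2\int\omega\,dS_F(\omega)=\langle[X_F,[K,X_F]]\rangle=\chi(DF,DF)+O(\delta). \tag{4-5}$$

The same estimates describe the states $\Psi_F$. Expand $e^{-iX_F}He^{iX_F}$ in commutators, to second order for $\rho(U)$ and to first order for $H_0+X_\xi$. The remainders are $O(\epsilon^2+R^{-2})$, and $\langle[X_F,H]\rangle=0$. Treating $X_G$ likewise, we find

$$\langle\Psi_F,K\Psi_F\rangle=\tfrac12\chi(DF,DF)+O(\delta),\qquad \langle\Psi_F,\hat X_G\Psi_F\rangle=\chi(DF,G)+O(\delta). \tag{4-6}$$

**The compressibility sum rule.** The error in (3-10) is far larger than one edge quantum, so (3-10) cannot be differentiated. This is where the average enters. For $G\in\mathcal V$ and $0<a\le\epsilon$ define

$$\Delta_a(G)=\epsilon a^{-2}\big[2\mathcal E(\xi)-\mathcal E(\xi+aG)-\mathcal E(\xi-aG)\big].$$

It is nonnegative because $\mathcal E$ is concave.

Insert (3-10) and average. The polynomial part contributes exactly $\chi(G,G)$. For the error term, move the second difference onto the probability density of $\xi$. That second difference has $L^1$ norm at most $Ca^2\eta^{-2}$. Therefore, uniformly in $a$,

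$$\mathbb E\,\Delta_a(G)=\chi(G,G)+O(\delta). \tag{4-7}$$

Now use the trial vectors $\Psi\mp a\epsilon^{-1}(K+a')^{-1}\hat X_G\Psi$, with $a'>0$, for the Hamiltonians $H\pm aX_G$. They show that

$$\liminf_{a\to0}\Delta_a(G)\ge2\int\frac{dS_G(\omega)}{\omega+a'} .$$

Let $a'\to0$ and apply Fatou's lemma. Then

$$\mathbb E\ 2\int\frac{dS_G(\omega)}{\omega}\le\chi(G,G)+C\delta . \tag{4-8}$$

## V The Branches Of Edge Excitations And Their Drift Velocities

We first consider a single quantum. Put

$$b^*_{jk}=(k|\Delta\nu_j|)^{-1/2}\,\hat X_{F_{jk}} .$$

By (4-4), these operators and their adjoints obey the canonical commutation relations on the vectors $\Psi_G$, up to $O(\delta)$.

Let $S^+$ and $S^-$ be the spectral measures of $K$ in $b^*_{jk}\Psi$ and $b_{jk}\Psi$. Their sum is $2(S_{{\rm Re}F_{jk}}+S_{{\rm Im}F_{jk}})/(k|\Delta\nu_j|)$. With $\Omega=k\omega_j$, the three sum rules read

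$$\int d(S^+-S^-)=1+O(\delta),\qquad \int\omega\,d(S^++S^-)=\Omega+O(\delta),\qquad \mathbb E\int\frac{d(S^++S^-)}{\omega}\le\frac1\Omega+C\delta .$$

Multiply them by $-2$, $1/\Omega$ and $\Omega$, and add. The leading terms cancel, leaving

$$\mathbb E\left[\int\frac{(\omega-\Omega)^2}{\omega\Omega}\,dS^++\int\frac{(\omega+\Omega)^2}{\omega\Omega}\,dS^-\right]\le C\delta . \tag{5-1}$$

Both integrands are nonnegative, and the second is at least 4. So $S^+$ concentrates at $\Omega$, and $\mathbb E\|b_{jk}\Psi\|^2\le C\delta$.

For $F\in\mathcal V_0$ the right side of (4-5) is $O(\delta)$. With (4-8) and the Schwarz inequality this gives

$$\mathbb E\,\|\hat X_F\Psi\|^2\le C\sqrt\delta . \tag{5-2}$$

We turn to states with many quanta. For a smooth path $F(\tau)$ in $\mathcal V$, Duhamel's formula, (4-1) and (4-4) give

$$\frac{d}{d\tau}\Psi_F=i\Big(\hat X_{\dot F}-\tfrac12\chi(DF,\dot F)\Big)\Psi_F+O(\delta). \tag{5-3}$$

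Integrating along $G+\tau F$ yields the Weyl relation

$$e^{i\hat X_F}\Psi_G=e^{-\frac i2\chi(DF,G)}\,\Psi_{F+G}+O(\delta). \tag{5-4}$$

Write $F=F_0+\sum_{j,k}(f_{jk}F_{jk}+{\rm c.c.})$ with $F_0\in\mathcal V_0$. Then $\hat X_F=\beta+\beta^*$, where

$$\beta=\tfrac12\hat X_{F_0}+\sum_{j,k}(k|\Delta\nu_j|)^{1/2}\,\bar f_{jk}\,b_{jk}.$$

By (5-1) and (5-2), $\mathbb E\|\beta\Psi\|\to0$. By (4-4), $[\beta,X_F]$ acts on $\Psi$ as the number $\mathcal Q=\sum_{j,k} k|\Delta\nu_j||f_{jk}|^2$, up to $O(\delta)$.

Differentiate $u(\tau)=\langle e^{i\tau\hat X_F}\rangle$ and commute $\beta$ to the right, using (4-1). This gives $|u'+\tau\mathcal Qu|\le2\|\beta\Psi\|+C\delta$ for $0\le\tau\le1$. Hence

$$\mathbb E\,\big|\langle\Psi,\Psi_F\rangle-e^{-\mathcal Q/2}\big|\to0 . \tag{5-5}$$

For the time evolution we show that $\Psi_F$ is almost a ground state of a slightly deformed trap. Put

$$\lambda(G)=\inf{\rm spec}\,(K-\hat X_G),\qquad L_G=K-\hat X_G-\lambda(G)\ge0 .$$

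By definition $\lambda(G)+\lambda(-G)=-\Delta_\epsilon(G)$. By (4-6), the excess energy is

$$\sigma(F):=\langle\Psi_F,L_{DF}\Psi_F\rangle=-\lambda(DF)-\tfrac12\chi(DF,DF)+O(\delta). \tag{5-6}$$

Thus $\sigma(F)+\sigma(-F)=\Delta_\epsilon(DF)-\chi(DF,DF)+O(\delta)$. Both terms on the left are nonnegative, so (4-7) implies

$$\mathbb E\,\sigma(F)\le C\delta . \tag{5-7}$$

Let $F_t=e^{-tD}F$. On $\Gamma_j$ this is $F(\theta_j-\omega_jt)$, the profile carried along by the drift. Put $G_t=DF_t$ and $\Xi_t=e^{-itK}\Psi_F$. From (5-3) and (5-6),

$$\frac d{dt}\langle\Xi_t,\Psi_{F_t}\rangle=i\big\langle\Xi_t,\big(L_{G_t}-\sigma(F_t)\big)\Psi_{F_t}\big\rangle+O(\delta). \tag{5-8}$$

The inequality $L_{-G}\ge0$ implies $L_G\le2K+\Delta_\epsilon(G)$, and the expectation of $K$ is conserved. The Schwarz inequality for the positive operator $L_{G_t}$ therefore bounds the modulus of (5-8) by

$$\big(C+\Delta_\epsilon(G_t)\big)^{1/2}\sigma(F_t)^{1/2}+\sigma(F_t)+C\delta .$$

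By (4-7) and (5-7) its average is at most $C\sqrt\delta$. This is uniform in $t$, because $F_t$ stays bounded in $\mathcal V$. Integration gives

$$\mathbb E\,\big\|e^{-itK}\Psi_F-\Psi_{F_t}\big\|^2\le C|t|\sqrt\delta . \tag{5-9}$$

Finally, let $\hat X_F(t)=e^{itK}\hat X_Fe^{-itK}$. Any product of the operators $e^{i\hat X_F(t)}$, applied to $\Psi$, is reduced by (5-4) and (5-9) to a phase times one vector $\Psi_G$. The errors simply add, since all the factors are unitary. The remaining overlap is given by (5-5). These three rules are exact for free chiral bosons, so the limit is the free boson value. We have proved the following.

**Theorem.** *Let the pseudopotentials decay faster than any power. Let $\nu_0=0,\nu_1,\dots,\nu_n$ be fillings of plateaus, and let $H$ be given by (3-1), (3-2) and (3-5). Let $\Psi$ be any ground state. In the limit (3-6):*

*(a) The operators $b_{jk}$ are canonical up to $O(\delta)$ in the sense of (4-4), and $\mathbb E\|b_{jk}\Psi\|^2\le C\delta$. In the sense of (5-1), the whole spectral weight of $b^*_{jk}\Psi$ concentrates at the excitation energy*

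$$k\epsilon\omega_j=2\pi k\Big(\oint_{R\Gamma_j}\frac{dl}{v_D}\Big)^{-1}. \tag{5-10}$$

*(b) The bulk probes and the total charges of the edges have vanishing fluctuations, as in (5-2).*

*(c) Coherent edge waves follow the drift, as in (5-9), for any number $o(\delta^{-1/2})$ of revolutions.*

*(d) For $F^1,\dots,F^r\in\mathcal V$ with coefficients $f^a_{jk}$, and fixed times $t_1,\dots,t_r$,*

$$\mathbb E\,\Big|\big\langle e^{i\hat X_{F^1}(t_1)}\cdots e^{i\hat X_{F^r}(t_r)}\big\rangle-\exp\Big(-\tfrac12\sum_a\mathcal C_{aa}-\sum_{a<b}\mathcal C_{ab}\Big)\Big|\to0,$$

$$\mathcal C_{ab}=\sum_{j=1}^n|\Delta\nu_j|\sum_{k\ge1}k\,\overline{f^a_{jk}}\,f^b_{jk}\,e^{-ik\omega_j(t_a-t_b)} . \tag{5-11}$$

By Markov's inequality, the errors tend to zero for all $\xi$ outside a set of vanishing probability.

We now specialize to the hierarchy. Let $\nu_j$ be the successive truncations of $1/(m+1/(2p_1+\cdots))$, and suppose that they are fillings of plateaus. Their denominators obey $m_0=1$, $m_1=m$ and $m_{j+1}=2p_jm_j+m_{j-1}$, and

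$$\Delta\nu_j=\frac{(-1)^{j-1}}{m_{j-1}m_j}.$$

The correlations (5-11) are those of the oscillator modes of $\sum_jI_j$, where

$$I_j=-\frac{|m_{j-1}m_j|}{4\pi}\int dt\oint_{R\Gamma_j}dl\ \partial_l\varphi_j\,\big(\partial_t\varphi_j+v_D\,\partial_l\varphi_j\big). \tag{5-12}$$

Here $t$ is the physical time, $l$ runs along the drift, and $\partial_l\varphi_j/2\pi$ is the edge density. The direction of propagation is fixed by the sign of $\Delta\nu_j$. At every hierarchical level the velocities are

$$v^{(j)}=cE_j/B,\qquad j=1,\dots,n, \tag{5-13}$$

where $E_j$ is the confining field at the $j$-th edge. They depend neither on the interaction nor on the filling.

This is the situation called weak coupling in [6], and (5-13) disagrees with (1-1). The difference arises in eq. (4-9) of [6], where the displacement of the outer edge is related to its charge through the mean density of the whole droplet. If the density jump at that edge is used instead, the formula of [6] also gives $v_D$.

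For an explicit case take Haldane's interaction, $V_1=1$ and all other $V_\ell=0$. By Appendix C the theorem applies to every sequence of terraces with fillings among $0,\frac13,\frac23,1$. The sequence $0,1,\frac23$ is the second hierarchical level with $m=p_1=1$. It has counterpropagating bosons of levels $1$ and $\frac13$, each moving at its own drift velocity. Eq. (1-1) would give $3v_D/2$ for the outer one.

The theorem also covers the opposite situation, in which all the branches lie in a single strip. Take $n=1$ and a linear slope from the vacuum to a plateau of filling $\nu$. The strip may then contain any number of branches and compressible regions. Nevertheless all the weight of the density belongs to one boson, of level $\nu$ and velocity $v_D$. By (c), its coherent states do not leak into the other modes. In this regime the charged mode separates from the neutral ones without scattering by impurities.

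## VI Summary And Discussions

The derivation rests on two facts. First, translation invariance removes the interaction from the f-sum rule at wavelengths much larger than the width of the edge. Second, concavity of the ground state energy makes the microscopic susceptibility agree with the thermodynamic one for most traps. The sum rules then leave room for only one frequency in each edge mode. The same concavity argument controls states with many quanta.

The scope of the result should be stated plainly.

- We do not prove that a given interaction has plateaus at all hierarchical fillings. That is the hypothesis of the theorem, and Appendix C verifies it only in particular cases.
- The theorem concerns most traps with $1\ll W\ll R$, not each individual trap. It does not cover edges as sharp as the magnetic length or the unscreened Coulomb interaction.
- We determine the modes which carry charge density. Neutral modes are shown to decouple, but their velocities and the tunneling exponents are not computed.

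## APPENDIX A

We prove the existence of $P$ and the estimate (3-7). Chemical potentials range over a fixed bounded interval.

**Pasting of states.** We use localization in Fock space by an isometry [18]. Let $A_i$ be a finite partition of the plane, and let $\langle\cdot\rangle_i$ be gauge-invariant states. The operators $a_i=T_{1_{A_i}}$ are nonnegative and sum to one, so $\sum a_i^2\le1$. The map

$$f\mapsto\Big((a_if)_i,\ \big(1-\textstyle\sum a_i^2\big)^{1/2}f\Big)$$

is therefore an isometry into a sum of copies of the LLL. Put the given states on the first copies and the vacuum on the last. Pulling back the product defines a state $\langle\cdot\rangle_{\rm p}$.

In a normal-ordered monomial the last component drops out. The remaining vector $(a_lf)_l$ has norm at most $\|f\|$. Its distance from $f$ placed in the $i$-th copy is at most $2\int_{A_i^c}|\langle\phi_y,f\rangle|\,dy$.

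We have $\|c(f)\|=\|f\|$, and $|\langle\phi_y,u_{\alpha,x}\rangle|^2=\tau^\alpha e^{-\tau}/\alpha!$ with $\tau=|x-y|^2/2$. Together with the decay of $V_\ell$, this gives a kernel $J\ge0$ with $\int(1+|y|)J\,dy<\infty$ such that

$$\sum_i\int_{A_i}\Big(|\langle h_x\rangle_{\rm p}-\langle h_x\rangle_i|+|\langle n_x\rangle_{\rm p}-\langle n_x\rangle_i|\Big)dx\le\sum_i\int_{A_i}\!\int_{A_i^c}J(x-y)\,dy\,dx\le C\sum_i|\partial A_i| . \tag{A-1}$$

**The pressure.** For every bounded set $A$ of finite perimeter we claim

$$P(\mu)|A|\le P_A(\mu)\le P(\mu)|A|+C|\partial A| . \tag{A-2}$$

Up to an $L^1$ error $O_A(|\partial Q|)$, the function $1_Q$ equals $|A|^{-1}\int_Q1_{A+y}\,dy$. Translation invariance gives $\limsup P_Q/|Q|\le P_A/|A|$. This proves both the existence of the limit (2-4) and the first inequality.

For the second, place $k^2$ disjoint translates of $A$ periodically in a square $Q$ of side proportional to $k$. Paste nearly optimal states on the translates and on the rest of $Q$. Then

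$$P_Q\ge k^2P_A+P\cdot\big(|Q|-k^2|A|\big)-C\big(k^2|\partial A|+|\partial Q|\big).$$

Divide by $k^2$ and let $k\to\infty$.

For $\mu\le-C_0$ we have $H_0-\mu N\ge0$. Pasting an arbitrary state with the vacuum shows that

$$\int_A(h_x-\mu n_x)\,dx\ge-C|\partial A| \tag{A-3}$$

whenever $A$ or its complement is bounded. In particular $P(\mu)=0$ for these $\mu$.

**Lower bound in (3-7).** Put $\mu(x)=-U(x)-g(x)$. It equals $\mu_0$ outside a disc $\mathcal B$ of radius $CR$, and by (A-3) the exterior contributes at least $-CR$.

Let $a=W^{-1/2}$, and for $0\le\tau<1$ define

$$\mu_\tau(x)=\mu_0+a\big\lfloor(\mu(x)-\mu_0)/a+\tau\big\rfloor .$$

Then $\int_0^1\mu_\tau\,d\tau=\mu$. By the coarea formula, the total perimeter of the sets in $\mathcal B$ on which $\mu_\tau$ is constant has $\tau$-average at most $CR/a$. Applying (A-2) to these sets gives

$$\int_{\mathcal B}\big(h_x-\mu(x)n_x\big)dx\ge-\int_0^1d\tau\int_{\mathcal B}P(\mu_\tau(x))\,dx-CR/a .$$

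On a terrace, $\mu$ and $\mu_\tau$ lie in the same plateau, so the $\tau$-average of $P(\mu_\tau)$ is exactly $P(\mu)$. In the strips it differs from $P(\mu)$ by at most $a$. The total error is $O(R/a+aRW)=O(R\sqrt W)$.

**Upper bound in (3-7).** Choose $\tau$ for which the total perimeter is at most $CR/a$. For each value $\mu'$ of $\mu_\tau$, take a nearly optimal state for $P_Q(\mu')$ and average its translates over the centered square $Q$.

As $Q$ grows along a subsequence, the expectations of $n_x$ and $h_x$ tend to constants $\nu'$ and $e'$, uniformly on $\mathcal B$. They satisfy $\mu\nu'-e'\le P(\mu)$ for all $\mu$, with equality at $\mu'$. Thus $\mu\nu'-e'$ is a tangent to $P$ at $\mu'$.

Paste these states on the sets $\{\mu_\tau=\mu'\}\cap\mathcal B$, with the vacuum outside $\mathcal B$. The tangent equals $P(\mu(x))$ on the terraces and is within $a$ of it in the strips. By (A-1), the energy is at most $-\int P(\mu(x))\,dx+O(R\sqrt W)$.

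## APPENDIX B

We prove (4-1)–(4-3).

**One-body commutators.** Let ${\rm Op}\,g$ be the Weyl quantization of $g$ in the variables $r$. Then $T_g={\rm Op}(e^{\nabla^2/4}g)$. We use the standard trace norm bound [19]

$$\|{\rm Op}\,g\|_1\le C\sum_{k\le3}\|\nabla^kg\|_{L^1}. \tag{B-1}$$

The operator norm of a second-quantized fermionic one-body operator is at most its one-body trace norm.

For $1\le L\le R$, write $g\in\mathcal S(M,L)$ if $\|\nabla^kg\|_{L^1}\le C_kML^{-k}$ for all $k\ge0$. Then $\|{\rm Op}\,g\|_1\le CM$, and $e^{\nabla^2/4}g-g\in\mathcal S(ML^{-2},L)$.

We have $T_{F_R}=\int a(q)e^{iq\cdot r}d^2q$, where $a(q)=e^{-q^2/4}\widehat{F_R}(q)$ satisfies $\int|q|^k|a|\,d^2q\le C_kR^{-k}$. With $q'=(q_2,-q_1)$, the exact Moyal formula is $[T_{F_R},{\rm Op}\,g]=i\,{\rm Op}\,g_1$, where

$$i\,g_1(x)=\int a(q)\,e^{iq\cdot x}\int_{-1/2}^{1/2}q'\cdot\nabla g(x+\tau q')\,d\tau\,d^2q .$$

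Suppose $\nabla g\in\mathcal S(M,L)$. Differentiation under the integral and Taylor expansion in $\tau$ give

$$g_1\in\mathcal S(M/R,L),\qquad g_1-\{F_R,g\}\in\mathcal S(MR^{-1}L^{-2},L).$$

Each further commutator multiplies the size of the symbol by $1/(RL)$, and agrees with the Poisson bracket up to a relative error $L^{-2}$.

Since $\nabla G_R\in\mathcal S(R,R)$, the first two commutators with $T_{G_R}$ have sizes $1$ and $R^{-2}$. This gives (4-1). Since $\nabla U\in\mathcal S(R,W)$, the first three commutators with $T_U$ have sizes $1$, $\epsilon$ and $\epsilon^2$. This gives (4-2).

**The interaction.** For a pair of electrons, the center of mass $r_+=(r+r')/2$ commutes with the relative coordinate $r_-=r-r'$. The pair interaction $w=\sum V_\ell\Pi^{(\ell)}$ acts on $r_-$ only. On the pair, $X_F$ acts as

$$\int a(q)\,e^{iq\cdot r_+}(2+Z_q)\,d^2q,\qquad Z_q=2\cos(q\cdot r_-/2)-2 .$$

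Put $w_q=[w,Z_q]$. The two-body double commutator $\mathcal D$ is the integral, against $a(\tilde q)a(q)$, of

$$2[e^{i\tilde q\cdot r_+},e^{iq\cdot r_+}]\,w_q+e^{i\tilde q\cdot r_+}e^{iq\cdot r_+}Z_{\tilde q}\,w_q-e^{iq\cdot r_+}e^{i\tilde q\cdot r_+}w_q\,Z_{\tilde q}. \tag{B-2}$$

The commutator in the first term has norm at most $|\tilde q||q|/2$.

Let $\Lambda=r_-^2/4+1/2$, which has eigenvalues $1+\ell$. Every $\Lambda^kw\Lambda^k$ is bounded. The formula

$$Z_q=-\tfrac12(q\cdot r_-)^2\int_0^1(1-\tau)\cos(\tau q\cdot r_-/2)\,d\tau$$

gives $\|\Lambda^kZ_q\Lambda^{-k-1}\|\le C_k|q|^2(1+|q|)^{2k}$. Every term of (B-2) therefore carries four powers of momentum, and $\|\Lambda^2\mathcal D\Lambda^2\|\le CR^{-4}$.

As $\mathcal D$ is self-adjoint, $\pm\mathcal D\le CR^{-4}\Lambda^{-4}$. By (2-3), the sum of $\Lambda^{-4}$ over all pairs is at most $CN\le CR^2$. This proves (4-3).

## APPENDIX C

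We exhibit plateaus to which the theorem applies.

**Particle-hole symmetry.** The antilinear automorphism $c(f)\mapsto c^*(f)$ preserves the spectra of self-adjoint elements. It sends $n_x$ to $1-n_x$, and $B^*_{\ell,x}B_{\ell,x}$ to

$$B^*_{\ell,x}B_{\ell,x}+1-\sum_{\alpha<\ell/2}|d_{\ell\alpha}|^2\,(n_{\alpha,x}+n_{\ell-\alpha,x}).$$

The one-body Weyl symbol of $\int_Q(n_{\alpha,x}-n_x)\,dx$ is the convolution of $1_Q$ with a Schwartz function of zero integral. By (B-1) this operator is $O(|\partial Q|)$, with a constant polynomial in $\alpha$. Hence

$$P(\mu)=\mu-\bar V+P(2\bar V-\mu),\qquad \bar V=2\sum_\ell V_\ell . \tag{C-1}$$

The filling 1 is thus a plateau for every interaction. In particular, the theorem needs no bulk hypothesis for an integer edge, however strongly it is reconstructed.

**Haldane's interaction.** Now let $V_1=1$ and all other $V_\ell=0$. Let $H^{\rm s}$ be the corresponding Hamiltonian on the sphere with $N_\phi=3(N_L-1)$ flux quanta.

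We use the local energy descent theorem of the preprint [14], which is needed nowhere else in this paper. For large $N_\phi$ it provides operators $J_y$ on Fock space, each removing at most a fixed number $k_*$ of electrons, such that

$$\int J_y^*J_y\,dy=H^{\rm s},\qquad \int J_y^*H^{\rm s}J_y\,dy\le(H^{\rm s})^2-c_*H^{\rm s},$$

with $c_*>0$ independent of $N_\phi$.

As observed in [14], this bounds the cost of excess electrons. The Lindblad evolution with jumps $J_y$ damps the energy at least as fast as $e^{-c_*t}$. It therefore loses on average at most $k_*/c_*$ times the initial energy in electrons. It ends in zero modes, which contain at most $N_L$ electrons. Thus $H^{\rm s}\ge\mu_*(N-N_L)$ with $\mu_*=c_*/k_*$. Since $H^{\rm s}\ge0$ and the Laughlin state is a zero mode with $N_L$ electrons,

$$\sup{\rm spec}\,(\mu N-H^{\rm s})=\mu N_L,\qquad 0\le\mu\le\mu_* . \tag{C-2}$$

It remains to identify the pressure of the sphere with $P$. By Schur's lemma,

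$$H^{\rm s}=(2-N_\phi^{-1})\int B^*_{1,x}B_{1,x}\,dx,\qquad N=(1+N_\phi^{-1})\int n_x\,dx,$$

where the operators are built from the two lowest spherical orbitals about $x$.

Fix a square $Q$. Working in bands of latitude, cover all but a fraction $o(1)$ of the sphere by disjoint images of $Q$ under the exponential map. Identify the spherical orbitals about the center of a tile with the planar ones. For $x$ in the tile, the two orbitals about $x$ then converge in norm to $u_{0,x}$ and $u_{1,x}$, up to phases. The largest spectral value for a tile therefore tends to $P_Q(\mu)$.

Summing over tiles bounds the upper limit of $N_\phi^{-1}\sup{\rm spec}(\mu N-H^{\rm s})$ by $P_Q/|Q|$. The pasting construction of Appendix A applies unchanged, because the overlaps of these orbitals with coherent states have Gaussian decay uniformly in $N_\phi$. It bounds the lower limit from below by $(P_Q-C|\partial Q|)/|Q|$.

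Letting $Q$ grow and using (C-2), we obtain $P(\mu)=\mu/3$ for $0\le\mu\le\mu_*$. By (C-1), the interval $(4-\mu_*,4)$ is then a plateau of filling $2/3$.
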